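# Optimal Clustering and Robust PCA in Streaming and Distributed Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ points in $\mathbb R^d$, we want $k$ centers, or a $k$-dimensional subspace, whose sum of $z$-th powers of distances to the points is within a factor $1+\varepsilon$ of the minimum. We treat $k$-median, $k$-means, and robust PCA for every $z\in[1,2]$. Up to additive terms that are only polylogarithmic in $d$, we show the following.

1. One pass over a stream with deletions needs $\Theta(kd/\varepsilon)$ words of space. For $k$-median the best earlier bound was $\tilde O(kd/\varepsilon^3)$, without deletions. For robust PCA in turnstile streams it was $d\cdot\mathrm{poly}(k\log(nd)/\varepsilon)$.
2. Two passes need $\Theta(kd)$ words, and further passes do not help.
3. If $s$ machines share the input and each must learn the solution, the communication is $\Theta(skd)$ words.

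The algorithms use the two-sided sketching method that Boutsidis, Woodruff and Zhong introduced for PCA. The main new tool is an oblivious sketch with $O(k/\varepsilon)$ rows whose span contains a near-optimal solution, even for $z=1$.

## 1 Introduction

Clustering and subspace fitting are standard ways to summarize data that is too large to store. The usual streaming approach maintains a *coreset*, a weighted subset that estimates the cost of every possible solution. Clustering coresets need $\Omega(k/\varepsilon^2)$ points [CLSS22], and recent streaming algorithms match the best known coreset sizes [CWWZ25].

A user, however, typically wants one good solution. Coreset lower bounds do not apply to that task, and to our knowledge its complexity was open:

*How much space is needed to find a $(1+\varepsilon)$-approximate $k$-median solution, or robust subspace, in high dimension?*

For ordinary PCA, Boutsidis, Woodruff and Zhong [BWZ16] answered the corresponding question. They compress the input $A$ on both sides to a small matrix $SAT$, solve the problem there, and compute in full dimension only the $k$ linear combinations that the solution uses. Their analysis relies on the Frobenius norm, and they do not consider clustering or $z<2$. We extend their method to these problems and prove matching lower bounds.

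### 1.1 Our Results

The points have integer coordinates of magnitude at most $\Delta$. Put $U=snd\Delta/\varepsilon$, with $s=1$ for streams. A word has $O(\log U)$ bits. We write $\mathcal P$ for a quantity bounded by $\mathrm{poly}(k\varepsilon^{-1}\log U)$. The results hold for clustering with $z\in\{1,2\}$ and for robust PCA with any fixed $z\in[1,2]$.

**Theorem 1** (Restatement of Theorems 16 and 21). *Both problems can be solved in one pass, with deletions, in $O(kd/\varepsilon)+\mathcal P$ words. Conversely, suppose $d\ge ck/\varepsilon$, $\Delta\ge d$ and $n\ge(k\varepsilon^{-1}\log\Delta)^c$ for a large constant $c$, and that $k\ge2$ in the case of clustering. Then one pass requires $\Omega(kd\varepsilon^{-1}\log\Delta)$ bits, and it requires $\Omega(kd/\varepsilon)$ bits even without deletions.*

**Theorem 2** (Restatement of Theorems 16 and 17 and Lemma 18). *Both problems can be solved in two passes with $O(kd)+\mathcal P$ words of space, and on $s$ machines with $O(skd)+s\mathcal P$ words of communication. If $d\ge2k$, any number of passes requires $\Omega(kd\log\Delta)$ bits, and $s\ge2$ machines require $\Omega(skd\log\Delta)$ bits.*

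Thus the bounds match up to constant factors when $d\ge\mathcal P$ and $\log U=O(\log\Delta)$.

| Setting ($z=1$) | Earlier upper bound | New upper bound (words) | Lower bound (bits) |
|---|---|---|---|
| $k$-median, one pass | $\tilde O(kd/\varepsilon^3)$, no deletions [CWWZ25] | $O(kd/\varepsilon)$ | $\Omega(kd\varepsilon^{-1}\log\Delta)$ |
| Robust PCA, one pass | $d\,\mathrm{poly}(k\log(nd)/\varepsilon)$ [LSW18] | $O(kd/\varepsilon)$ | $\Omega(kd\varepsilon^{-1}\log\Delta)$ |
| Both, two passes | as above | $O(kd)$ | $\Omega(kd\log\Delta)$ |
| $k$-median, $s$ machines | $\tilde O(skd+kd/\varepsilon^3)$ [CWWZ26] | $O(skd)$ | $\Omega(skd\log\Delta)$ |

*Table 1: Leading terms in $d$. The one-pass lower bounds are for streams with deletions.*

The upper bounds come from one structural statement.

**Theorem 3** (Informal version of Theorem 13). *There is a distribution over matrices $S$ with $O(k/\varepsilon)$ rows such that, for every $A$ and every $X$ with $k$ columns, the row span of $SA$ probably contains a $(1+\varepsilon)$-optimal solution of $\min_C\sum_i\|A_i-X_iC\|^z$.*

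**Remark 4.** For $z=2$, Theorem 3 is due to [CW09], the PCA bounds are those of [BWZ16], and the $k$-means upper bounds follow easily from known tools. The new contributions are the case $z<2$ and the one-pass lower bound for clustering. We do not determine the additive term $\mathcal P$ or treat $z>2$. Without deletions, a gap of one word size remains. Updates take polynomial time, but the final optimization is an exhaustive search.

### 1.2 Technical Overview

#### 1.2.1 Upper Bounds

**Sketching both sides.** Suppose the row span of $SA$ contains a good solution $YSA$. A random projection $T$ preserves the distances from all points to that span. We can therefore choose $Y$ using only $SAT$ and a summary of the low-dimensional points $AT$. One pass stores $SA$ in advance. With two passes we compute only the $k$ rows of $YSA$.

**The left sketch.** For $z<2$, the cost near the optimum is bounded by a weighted least squares cost. The weights are unknown, and they blow up at points that the optimum fits well. We regularize them with a log-determinant barrier, which bounds each point's leverage score by $O(k/\varepsilon)$ times its share of the cost.

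Subsampling at all rates $2^{-\ell}$ then gives each point a copy at the rate it needs. Sampling by leverage scores normally loses a factor $\log k$. We avoid this by correcting the error of each sample with a denser one. All rates share the same $O(k/\varepsilon)$ rows.

#### 1.2.2 Lower Bounds

Alice inserts about $k/\varepsilon$ random points, each with its own tag coordinate. Bob inserts light points along $k$ of the tags. Any near-optimal solution must then be correlated with the $k$ selected points, so Alice's memory must carry information about all of her points. One inequality handles both problems and all $z$.

### 1.3 Road Map

Section 2 discusses earlier work and Section 3 gives preliminaries. Section 4 constructs the left sketch. Sections 5 and 6 give the streaming and distributed algorithms. Section 7 proves the lower bounds.

## 2 Related Work

Coreset algorithms for streaming clustering go back to [HM04]; see also [FL11]. The algorithm of [CWWZ25] uses $\tilde O(kd/\min\{\varepsilon^4,\varepsilon^{z+2}\})$ words, and [CWWZ26] obtains the analogous term in communication. The latter protocol has no $skd$ term if only the coordinator needs the answer. Streams with deletions are handled in [BFL+17, HSYZ18]. The lower bounds of [CLSS22, ZTHH24] concern summaries that answer all cost queries. Dimension reduction for clustering is studied in [CEM+15, SW18, MMR19].

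For robust PCA, small spanning sets appear in [DV07], and oblivious sketches with $\mathrm{poly}(k/\varepsilon)$ rows in [CW15]. The turnstile and distributed algorithms of [LSW18] build on these sketches. Strong coresets [WY25] give algorithms without deletions, with a dependence on $1/\varepsilon$ that is at least quadratic. The closest result to Theorem 3 is [WY24]: for $1<z<2$, some $\tilde O(k/\varepsilon)$ input points span a near-optimal subspace. That selection depends on the input and does not cover $z=1$.

We borrow several ideas. The quadratic upper bound is that of Weiszfeld's method [Wei37], and the determinant argument is modeled on Lewis weights [Lew78]. Subsampling and rescaling follow [IW05, AKO11]. Our lower bound follows the pattern of the PCA bounds in [Woo14] and, for the factor $\log\Delta$, in [CW09].

## 3 Preliminaries

**Definitions.** The points are the rows $A_i$ of $A\in\mathbb Z^{n\times d}$, and $k\le d$.

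**Definition 5** (The problems). For $C\in\mathbb R^{k\times d}$, the *clustering cost* is $\sum_i\min_j\|A_i-C_j\|^z$. The *robust PCA cost* is $\sum_i\mathrm{dist}(A_i,\mathrm{rowspan}\,C)^z$. An algorithm solves the problem if, with probability at least $2/3$, it outputs $C$ of cost at most $(1+\varepsilon)\mathrm{OPT}$.

**Definition 6** (Streaming model). For clustering, an update inserts or deletes a point together with its identifier $i\in[n]$. Unused identifiers are zero rows that do not count toward the cost. For robust PCA, an update may change any entry of $A$. Space is the memory held during the stream, including random seeds. The output is a function of the final memory.

**Definition 7** (Distributed model). Each of $s$ machines communicates with a coordinator, and all must output the same solution. For clustering, the points are divided among the machines. For robust PCA, $A$ is the sum of their matrices.

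**Notation.** Vector norms are Euclidean unless marked. $M_r$ is the best rank-$r$ approximation of $M$. Constants may depend on $z$. A *sign matrix* with $t$ rows has uniform entries $\pm1/\sqrt t$. We use three known results.

**Fact 8** ([CW09, CNW16]). *Let $G$ be a sign matrix with at least $c(r+\log\frac1\delta)/\alpha^2$ rows and $c(r+\log\frac1\delta)$-wise independent entries, where $c$ is a large constant. Let $Q$ have at most $r$ orthonormal columns. Then $\|Q^TG^TGQ-I\|_2$ has expectation at most $\alpha$, and it is at most $\alpha$ with probability $1-\delta$.*

**Fact 9** ([BFL+17] for $z=1$, [HSYZ18] for $z=2$). *For a subset of $[V]^m$ given by insertions and deletions, one pass and $\mathrm{poly}(km\varepsilon^{-1}\log V)$ bits suffice to estimate, with probability $0.9$, the clustering costs of all $k$-tuples of centers in $[V]^m$ within $1\pm\varepsilon$.*

**Fact 10** ([AMS99, Ind06, KNW10]). *For $z\in[1,2]$ there is a linear sketch of $\mathrm{poly}(\varepsilon^{-1}\log(nV/\delta))$ bits, including its seed, that estimates $\|y\|_z$ within $1\pm\varepsilon$ with probability $1-\delta$, for each fixed $y\in\{-V,\dots,V\}^n$.*

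## 4 An oblivious sketch that spans a near-optimal solution

Fix $A$ and a matrix $X$ with at most $k$ columns, linearly independent. Write
$$\mathrm{opt}_X=\min_C\sum_i\|A_i-X_iC\|^z .$$

### 4.1 Background material

The following consequence of Fact 8 is standard; compare [CEM+15, CNW16].

**Lemma 11.** *Suppose $\|M-M_r\|_F^2\le r\nu^2$. Let $G$ be as in Fact 8 with parameters $2r$, $\alpha=1/2$, $\delta=10^{-3}$. With probability $0.99$, all $x$ satisfy $\|Mx\|\le2\|GMx\|+O(\nu)\|x\|$.*

*Proof.* Write $M=M_{2r}+B$ and $B=\sum_{j\ge2}B_j$, where $B_j$ contains singular triples $jr+1,\dots,(j+1)r$. Each $\|B_j\|_2^2$ is at most the mean square of the preceding $r$ singular values, so $\sum_j\|B_j\|_2^2\le\nu^2$.

The $B_j$ have orthogonal row spaces. Hence $\|GB\|_2^2\le\sum_j\|GB_j\|_2^2$, which has expectation at most $1.5\nu^2$. With probability $0.99$ we therefore have both $\|GB\|_2=O(\nu)$ and $\|M_{2r}x\|\le2\|GM_{2r}x\|$ for all $x$. Since $\|B\|_2\le\nu$, the triangle inequality finishes the proof. ∎

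### 4.2 Weights with bounded leverage

**Lemma 12.** *For every $\lambda>0$ there are a matrix $C^*$, with residual $R=A-XC^*$, and numbers $\rho_i\ge\|R_i\|$ with $\rho_i^z\ge\lambda/n$, such that the following hold for $w_i=\rho_i^{z-2}$, $W=\mathrm{diag}(w_i)$ and $\Phi=\sum_i\rho_i^z$.*

1. *$X^TWR=0$.*
2. *The leverage scores $\tau_i$ of $W^{1/2}X$ satisfy $\tau_i\le2\rho_i^z/\lambda$.*
3. *$\Phi\le\mathrm{opt}_X+3k\lambda$.*
4. *For every $Z$, $\ \sum_i\|R_i+X_iZ\|^z\le\Phi+\|W^{1/2}XZ\|_F^2$.*

*Proof.* For a matrix $C$ and an invertible square matrix $M$, put
$$\rho_i^2=\|A_i-X_iC\|^2+\|X_iM\|^2+(\lambda/n)^{2/z},$$
and minimize $\sum_i\rho_i^z-\lambda\ln|\det M|$. Since $X$ has full column rank, this function tends to infinity as $\|C\|_F+\|M\|_F\to\infty$ or $\det M\to0$. So it has a minimizer $(C^*,M)$. The stationarity conditions are
$$X^TWR=0,\qquad (XM)^TW(XM)=(\lambda/z)I .$$
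The first is claim 1. By the second, $\sqrt{z/\lambda}\,W^{1/2}XM$ has orthonormal columns. Thus $\tau_i=(z/\lambda)w_i\|X_iM\|^2\le2\rho_i^z/\lambda$, which is claim 2.

Let $R'$ be the residual of a solution attaining $\mathrm{opt}_X$. By claim 1 and Young's inequality,
$$\sum_iw_i\|R_i\|^2=\sum_iw_i\langle R_i,R_i'\rangle\le\sum_i\rho_i^{z-1}\|R'_i\|\le\Big(1-\frac1z\Big)\Phi+\frac{\mathrm{opt}_X}z .$$
Also $\sum_iw_i\|X_iM\|^2\le k\lambda/z$, and $w_i(\lambda/n)^{2/z}\le\lambda/n$. Adding the three contributions to $\Phi=\sum_iw_i\rho_i^2$ gives $\Phi\le\mathrm{opt}_X+k\lambda+z\lambda$. This proves claim 3.

Finally, concavity of $u\mapsto u^{z/2}$ gives
$$\|R_i+X_iZ\|^z\le\rho_i^z+\tfrac z2w_i\big(2\langle R_i,X_iZ\rangle+\|X_iZ\|^2\big).$$
Sum over $i$. The inner products cancel by claim 1. ∎

### 4.3 Description of the sketch

1. Let $L=\lceil\log_2n\rceil$ if $z<2$, and $L=0$ if $z=2$.
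2. For $i\in[n]$ and $0\le\ell\le L$, draw a bit $\xi_{i\ell}$ with mean $2^{-\ell}$. The bits are $(2L+2)$-wise independent.
3. Let $\kappa_\ell=\lceil2^{\ell/z}\rceil$. Let $D$ be the $n(L+1)\times n$ matrix whose row $(i,\ell)$ is $\kappa_\ell\xi_{i\ell}e_i^T$.
4. Independently draw $G$ as in Lemma 11, with $r$ a large constant times $k/\varepsilon$. It has $t=O(k/\varepsilon)$ rows. Put $S=\sqrt t\,GD$.

The entries of $S$ are integers of magnitude $O(n)$. Its seed has $O(k/\varepsilon+\log n)$ words.

### 4.4 Main result

**Theorem 13.** *Fix $\Gamma>0$ with $\Gamma\ge\mathrm{opt}_X$. With probability $0.95$ there is a matrix $Y$ such that*
$$\sum_i\|A_i-X_iYSA\|^z\le\mathrm{opt}_X+O(\varepsilon)\Gamma,\qquad \|XY\|_F=O\Big(\frac k\varepsilon\big(1+\|A\|_F\,\Gamma^{-1/z}\big)\Big).$$

### 4.5 Proof of Theorem 13

Apply Lemma 12 with $\lambda=\varepsilon\Gamma/k$, so that $\Phi\le4\Gamma$. The statement does not depend on the basis of the column space of $X$. We may therefore assume $X^TWX=I$, which gives $\tau_i=w_i\|X_i\|^2$ and $\sum_i\tau_i\le k$. Put
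$$\theta=\lambda/16,\qquad p_i=\rho_i^z/\theta .$$
Then $p_i\ge16/n$, $\ \tau_i\le p_i/8$, and $\sum_ip_i\le64k/\varepsilon$.

Assume first that $z<2$. Let $\ell_i$ be the largest $\ell\ge0$ with $2^{-\ell}\ge p_i$, or $0$ if there is none. Then $\ell_i\le L$ and $2^{-\ell_i}\le2p_i$.

**Step 1: the sketch captures $DA$ in spectral norm.** Call row $(i,\ell)$ *heavy* if $\ell\ge\ell_i$ and $\xi_{i\ell}=1$. The expected number of heavy rows is at most $4\sum_ip_i=O(k/\varepsilon)$. The other rows of $DR$ have expected squared Frobenius norm at most
$$\sum_i\sum_{\ell<\ell_i}4\cdot2^{\ell(2/z-1)}\rho_i^2=O\Big(\sum_ip_i^{1-2/z}\rho_i^2\Big)=O(\theta^{2/z-1}\Phi)=O(\theta^{2/z}k/\varepsilon).$$
Now $DA=DXC^*+DR$, and the first term has rank at most $k$. By Markov's inequality, $\|DA-(DA)_r\|_F^2=O(r\theta^{2/z})$ with probability $0.98$.

Let $\Pi$ project onto the right singular vectors of $SA$ whose singular values exceed $\theta^{1/z}$. Then $\|SA(I-\Pi)\|_2\le\theta^{1/z}$. By Lemma 11, with probability $0.97$ in total,
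$$\|DA(I-\Pi)\|_2=O(\theta^{1/z}).\tag{1}$$

We take $Y=C^*\Pi(SA)^\dagger$, so that $YSA=C^*\Pi$. We have $\|XY\|_F\le\theta^{-1/z}\|XC^*\|_F$ and $\|XC^*\|_F\le\|A\|_F+\Phi^{1/z}$. This gives the stated bound on $\|XY\|_F$.

Put $Z=C^*(I-\Pi)$. By claims 3 and 4 of Lemma 12, it remains to show that $\|Z\|_F^2=O(k\theta)$.

**Step 2: an exact expansion of $Z$.** For $0\le j\le L$, define
$$\ell(i,j)=\max\{0,\ell_i-j\},\qquad q_{ij}=2^{-\ell(i,j)},\qquad \Omega_j=\mathrm{diag}\big(w_i\,\xi_{i,\ell(i,j)}/q_{ij}\big).$$
Then $\mathbb E\,\Omega_j=W$, $\ \Omega_L=W$, and
$$q_{ij}\le2^{j+1}p_i,\qquad 1/q_{ij}-1\le1/p_i.\tag{2}$$

Put $E_j=I-X^T\Omega_jX$, $\ F_0=I$ and $F_{j+1}=F_jE_j$. Since $XC^*=A-R$, each $j$ satisfies
$$Z=E_jZ+X^T\Omega_j(A-R)(I-\Pi).$$
Substitute these identities into one another and use $E_L=0$:
$$Z=\sum_{j=0}^LF_jX^T\Omega_j(A-R)(I-\Pi).$$

We can write $X^T\Omega_jA=y_jDA$. Here column $(i,\ell)$ of $y_j$ is $w_i\xi_{i\ell}X_i^T/(q_{ij}\kappa_\ell)$ if $\ell=\ell(i,j)$, and zero otherwise. By (1),
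$$\|Z\|_F\le O(\theta^{1/z})\sum_j\|F_jy_j\|_F+\sum_j\|F_jX^T\Omega_jR\|_F.\tag{3}$$
The two sums in (3) do not involve $\Pi$.

**Step 3: second moments.** The square of each summand in (3) is a polynomial of degree at most $2L+2$ in the bits. We may therefore compute its expectation as if the bits were fully independent. The matrices $\Omega_j$ are then independent, because they share only the constant bits $\xi_{i0}$. By (2),
$$\mathbb E\,E_j^TE_j=\sum_i(1/q_{ij}-1)\,\tau_i\,w_iX_i^TX_i\preceq I/8 .$$
Hence $\mathbb E\|F_jM\|_F^2\le8^{-j}\,\mathbb E\|M\|_F^2$ for every $M$ that depends only on $\Omega_j$.

Using $\kappa_{\ell(i,j)}\ge q_{ij}^{-1/z}$, then (2) and $0\le2/z-1\le1$,
$$\mathbb E\|y_j\|_F^2\le\sum_iw_i\tau_i\,q_{ij}^{2/z-1}\le2^{j+1}\sum_i\tau_i\,w_i\,p_i^{2/z-1}\le2^{j+1}k\,\theta^{1-2/z}.$$
Since $X^T\Omega_jR$ has mean zero,
$$\mathbb E\|X^T\Omega_jR\|_F^2=\sum_i(1/q_{ij}-1)\,\tau_i\,w_i\|R_i\|^2\le\sum_i\tau_i\rho_i^z/p_i\le k\theta .$$

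The expectations of the summands in (3) thus decay geometrically in $j$. With probability $0.98$, the right side of (3) is $O(\sqrt{k\theta})$. This proves the theorem for $z<2$.

For $z=2$ we have $D=W=I$. Then (1) follows from $\|R\|_F^2\le\Phi$ and Lemma 11. Claim 1 of Lemma 12 gives $Z=X^TA(I-\Pi)$, so $\|Z\|_F^2=O(k\theta)$. ∎

## 5 Streaming clustering and robust PCA

We may assume that $\varepsilon$ is below a small constant.

### 5.1 Cost sketches in low dimension

**Lemma 14.** *Let $B\in\mathbb Z^{n\times m}$ have entries of magnitude at most $V$, and let $\eta',\delta\in(0,1)$. One pass and $\mathrm{poly}(km\varepsilon^{-1}\log(nV/\eta'\delta))$ bits give, with probability $1-\delta$, estimates of the cost on $B$ with error at most $\varepsilon\cdot\mathrm{cost}+\eta'$. They hold simultaneously for (a) all $k$-tuples of centers in $[-V,V]^m$, if $z\in\{1,2\}$; or (b) all subspaces, if $z\in[1,2]$. In case (b) the sketch is linear.*

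*Proof.* Let $V'$ be a large enough integer of size $\mathrm{poly}(nmV/\eta')$.

(a) Scale by $V'$ and append each point's identifier as a coordinate, which makes the points distinct. Give the centers a zero in that coordinate and round them to the grid. In the original units, distances change by at most $(n+\sqrt m)/V'$. Translate, apply Fact 9, and take the median of $O(\log\frac1\delta)$ runs.

(b) Apply the sketch of Fact 10 to each column of $B$, with failure probability $\delta(2V'+1)^{-m}$. By linearity and a union bound, we can estimate $\|Bv\|_z$ for all integer $v$ with entries of magnitude at most $V'$. After rounding, we can do so for all real $v$ with $\|v\|\le1$, up to an additive error $\mathrm{poly}(nmV)/V'$.

For a uniform unit vector $g$, we have $\mathbb E|\langle u,g\rangle|^z=\gamma\|u\|^z$ with a known $\gamma\ge1/m$. The cost of a subspace with projection $\Pi$ is therefore $\gamma^{-1}\mathbb E_g\|B(I-\Pi)g\|_z^z$. Average the estimates over $g$. ∎

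### 5.2 Description of the algorithm

Let $\eta=\varepsilon U^{-2}$, and let $N$ be a large enough integer of size $\mathrm{poly}(U)$.

1. Draw $S$ as in Section 4.3. Draw $T\in\mathbb R^{d\times m}$ whose transpose is the sign matrix of Fact 8, with $r=O(k/\varepsilon)$, $\alpha=\varepsilon$ and $\delta=0.01/n$.
2. In the first pass, maintain $SAT$ and the cost sketch of $AT$, with $\eta'=\varepsilon U^{-2k}$ and $\delta=0.01$. Both use the integer matrix $\sqrt m\,T$.
3. Consider all $k\times t$ matrices $Y$ whose entries are multiples of $1/N$ of magnitude at most $N$. Choose the one for which $YSAT$ has the least estimated cost on $AT$.
4. Output $YSA$. The one-pass version also maintains $SA$ in step 2. The two-pass version computes $YSA$ in its second pass.

**Lemma 15.** *With probability $0.93$, the output has cost at most $(1+O(\varepsilon))\mathrm{OPT}+O(\eta)$. Its estimated cost is accurate up to a factor $1\pm O(\varepsilon)$ and an additive $\eta$.*

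*Proof.* For clustering, let $X$ be the membership matrix of the nonempty clusters of an optimal solution. For robust PCA, project the points onto an optimal subspace, and let $X$ be an orthonormal basis for the column space of the resulting matrix.

In both cases $\mathrm{opt}_X=\mathrm{OPT}$, and the cost of any $C$ is at most $\sum_i\|A_i-X_iC\|^z$. Also $\|X_i\|\le1$, and the least singular value of $X$ is at least $1$.

Theorem 13 with $\Gamma=\mathrm{OPT}+\eta$ gives a matrix $Y$ with $\|Y\|_F\le\mathrm{poly}(U)$ and cost at most $\mathrm{OPT}+O(\varepsilon)\Gamma$. Pad it with zero rows if needed. Rounding it to multiples of $1/N$ adds at most $\eta$ to the cost. So step 3 has a good candidate.

The matrix $T$ is independent of $S$. With probability $0.99$, it preserves norms within $1\pm\varepsilon$ on all $n$ subspaces $\mathrm{rowspan}(SA)+\mathrm{span}(A_i)$. Each candidate $YSA$ then has the same cost on $A$ as $YSAT$ has on $AT$, within $1\pm O(\varepsilon)$. Lemma 14 finishes the proof. ∎

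### 5.3 Removing the additive error

**Clustering.** If $\mathrm{OPT}>0$, two distinct integer points share a center. Then $\mathrm{OPT}\ge1/2$ and $\eta$ is absorbed. If $\mathrm{OPT}=0$, every point is within distance less than $1/2$ of an output center. Rounding the centers to integer points then gives cost zero. The algorithm rounds exactly when its estimated cost is below $1/4$, which separates the two cases.

**Robust PCA.** We split on the rank $h$ of $A$, as in [BWZ16]. The product of the nonzero eigenvalues of $A^TA$ is a positive integer, and $\|A\|_2\le U$. For $h>k$ this gives
$$\mathrm{OPT}\ge\sigma_{k+1}(A)^z\ge U^{-2k/(h-k)}.\tag{4}$$

In the first pass, also maintain $S'A$, where $S'$ is a sign matrix with $O(k)$ rows. With probability $0.99$, $S'$ is injective on a fixed subspace of dimension $\min\{h,2k+1\}$ in the column space of $A$. Then $S'A$ has rank above $2k$ if $h>2k$, and otherwise it has the same row space as $A$.

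- If $h>2k$, then (4) gives $\eta\le\varepsilon\,\mathrm{OPT}$, and Lemma 15 suffices.
- If $h\le k$, output the row space.
- If $k<h\le2k$, the row space contains an optimal subspace, and $T$ preserves norms on the row space with probability $0.99$. Output a $k$-dimensional subspace of it whose estimated cost is within $\eta'$ of the least possible. By (4), $\eta'\le\varepsilon\,\mathrm{OPT}$.

### 5.4 Main result

**Theorem 16.** *Both problems can be solved with probability $0.9$, in one pass with $O(kd/\varepsilon)+\mathcal P$ words, and in two passes with $O(kd)+\mathcal P$ words.*

*Proof.* Correctness follows from Lemma 15 and Section 5.3, after rescaling $\varepsilon$. We have $m\le\mathcal P$, so the seeds, $SAT$, $Y$ and the cost sketch take $\mathcal P$ words. The remaining matrices are $SA$, $N\cdot YSA$ and a multiple of $S'A$. They are linear in $A$ and have integer entries of magnitude $\mathrm{poly}(U)$. They have $O(k/\varepsilon)$, $k$ and $O(k)$ rows respectively, and only the one-pass version stores $SA$. ∎

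## 6 Distributed clustering and robust PCA

**Theorem 17.** *Both problems can be solved on $s$ machines, with probability $0.9$, using $O(skd)+s\mathcal P$ words of communication.*

*Proof.* We simulate the two-pass algorithm. The coordinator distributes the seeds. Each machine returns its share of $SAT$ and its cost sketch, and for robust PCA its share of $S'A$.

Linear sketches add up. For clustering, the machines use disjoint identifiers and build cost sketches with failure probability $0.01/s$ and tolerance $\eta'/s$. The coordinator adds their estimates.

The coordinator then broadcasts $Y$, sums the shares of $YSA$, and broadcasts the result. If $S'A$ has rank at most $2k$, it instead broadcasts $S'A$ and the cost sketch, and every machine computes the same output. Each link carries $O(kd)+\mathcal P$ words. ∎

## 7 Lower bounds

### 7.1 Many passes and many machines

**Lemma 18.** *Let $d\ge2k$. Any number of passes requires $\Omega(kd\log\Delta)$ bits of space, and $s\ge2$ machines require $\Omega(skd\log\Delta)$ bits of communication.*

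*Proof.* Let $A=(I_k\ \ B)$, with the entries of $B$ uniform in $\{0,\dots,\Delta\}$. Then $\mathrm{OPT}=0$, and a correct output to either problem determines $B$. Apply Fano's inequality to the final memory. In the distributed model, give $A$ to one machine and apply it to the link of every other machine. ∎

### 7.2 Hard instance construction

We turn to one pass, under the hypotheses of Theorem 1. By Lemma 18 we may assume $\varepsilon\le1/400$.

Let $k'=k$ for robust PCA and $k'=k-1$ for clustering. Put $\beta=\lfloor1/(400\varepsilon)\rfloor$. Split $[\beta k']$ into batches $I_1,\dots,I_\beta$ of size $k'$.

Reserve $\beta k'$ coordinates for *tags* $e_i$. Reserve $d'$ other coordinates for *payloads*, where $d'$ is the largest square not exceeding $d/2$. For $j\in[H]$ and $i\in[\beta k']$, draw independent uniform payloads $x_{ji}\in\{\pm1/\sqrt{d'}\}^{d'}$, and put $p_{ji}=e_i+x_{ji}$. Let $K=10^5$.

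- Alice inserts four copies of every point $K^jp_{ji}$ and passes the memory to Bob.
- Bob holds a pair $(\ell,b)$ and knows all payloads with $j>\ell$. He deletes those points.
- He inserts $2K^\ell e_i$ for each $i\in I_b$. For clustering he also inserts $\mathrm{poly}(\beta k'H)$ copies of the origin.

Multiplying by $\sqrt{d'}$ makes all coordinates integers. Since $\Delta\ge d$, we can take $H=\Theta(\log\Delta)$. For $H=1$ there are no deletions.

### 7.3 Intermediate results

Fix $(\ell,b)$. Divide all coordinates by $K^\ell$ and all multiplicities by four. Alice's points then have weight $1$ and Bob's points $2e_i$ have weight $1/4$. Put $a=2^{z/2}\in[\sqrt2,2]$.

Let $B_0$ be the cost of sending every point to the origin. Then $B_0\le4\beta k'$, so $\varepsilon B_0\le0.01k'$. The *gain* of a solution is $B_0$ minus its cost.

**Lemma 19.** *With probability $0.98$, every subspace of dimension at most $k'$, with projection $\Pi$, has gain at most*
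$$(a+0.02)k'+3\sum_{i\in I_b}\|\Pi x_{\ell i}\| .$$

*Proof.* Let $P_j$ be the matrix with rows $p_{ji}$. Then $P_jP_j^T$ is the identity plus the Gram matrix of the payloads. By Fact 8, $\mathbb E\|P_j\|_2^2\le2.01$. By Fact 8 and Markov's inequality, with probability $0.98$,
$$\|P_\ell\|_2^2\le2.01,\qquad\sum_{j<\ell}K^{j-\ell}\|P_j\|_2^2\le0.01 .$$

Since $(1-u)^{z/2}\ge1-u$ on $[0,1]$, a point $p$ of unit weight gains at most $\|p\|^{z-2}\|\Pi p\|^2$. So the points with $j<\ell$ gain at most $0.01k'$ in total.

For $i\in I_b$, use $\|\Pi p_{\ell i}\|^2\le\|\Pi e_i\|^2+3\|\Pi x_{\ell i}\|$. The remaining points then gain at most $\mathrm{tr}(\Pi Q)+3\sum_{i\in I_b}\|\Pi x_{\ell i}\|$, where
$$Q=\frac a2\sum_{i\notin I_b}p_{\ell i}p_{\ell i}^T+\Big(\frac a2+\frac{a^2}4\Big)\sum_{i\in I_b}e_ie_i^T .$$
The two sums have orthogonal ranges. The first has norm at most $a+0.01$, and the second at most $a$. Hence $\mathrm{tr}(\Pi Q)\le(a+0.01)k'$. ∎

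**Lemma 20.** *From the output of a correct algorithm, Bob can compute a projection $\Pi$ of rank at most $k'$ such that, with probability at least $1/2$,*
$$\sum_{i\in I_b}\|\Pi x_{\ell i}\|^2\ge k'/900 .$$

*Proof.* Consider the centers $\{0\}\cup\{p_{\ell i}:i\in I_b\}$, or their span. For each $i\in I_b$, the point $p_{\ell i}$ gains $a$. The point $2e_i$ lies at distance $\sqrt2$ from $p_{\ell i}$, so it gains at least $(a^2-a)/4\ge0.14$. No point loses. A $(1+\varepsilon)$-approximate solution therefore gains at least $(a+0.13)k'$.

For robust PCA, let $\Pi$ project onto the output. For clustering, let $c_0$ be the output center nearest the origin, and let $\Pi$ project onto the span of the differences between the other centers and $c_0$. The distance from any point to this span exceeds its distance to the centers by at most $\|c_0\|$. The copies of the origin force $\|c_0\|\le1/\mathrm{poly}(\beta k'H)$, for a polynomial of our choice. So in both cases the subspace gains at least $(a+0.12)k'$.

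Lemma 19 now gives $\sum_{i\in I_b}\|\Pi x_{\ell i}\|\ge k'/30$, with probability at least $2/3-0.02$. Apply Cauchy–Schwarz. ∎

### 7.4 Main argument

**Theorem 21.** *Under the hypotheses of Theorem 1, a one-pass algorithm for either problem needs $\Omega(kd\varepsilon^{-1}\log\Delta)$ bits. It needs $\Omega(kd/\varepsilon)$ bits if there are no deletions.*

*Proof.* Let $\mathcal M$ be the memory that Alice sends. All information quantities are conditioned on the algorithm's random coins.

Fix a projection $\Pi$ of rank at most $k'$. For a uniform payload $x$ and a standard Gaussian vector $g$,
$$\mathbb E\,e^{d'\|\Pi x\|^2/4}=\mathbb E\,e^{\sqrt{d'/2}\,\langle\Pi g,x\rangle}\le\mathbb E\,e^{\|\Pi g\|^2/4}\le2^{k'/2}.$$

Bob's projection is a function of $\mathcal M$, the coins, and the payloads $x_{>\ell}$. Apply the Donsker–Varadhan inequality
$$\mathrm{KL}(\mu\|\nu)\ge\mathbb E_\mu f-\ln\mathbb E_\nu e^f,\qquad f=\frac{d'}4\sum_{i\in I_b}\|\Pi x_{\ell i}\|^2 .$$
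Here $\mu$ is the true joint law, and $\nu$ redraws the payloads $x_{\ell,I_b}$ independently. By Lemma 20,
$$I(x_{\ell,I_b};\mathcal M\mid x_{>\ell})\ge\frac{d'k'}{7200}-k'^2=\Omega(kd).$$

The payloads are independent. The chain rule therefore gives
$$I(x;\mathcal M)\ge\sum_{\ell=1}^H\sum_{b=1}^\beta I(x_{\ell,I_b};\mathcal M\mid x_{>\ell})=\Omega(H\beta kd).$$
This bounds the length of $\mathcal M$ from below. Take $H=\Theta(\log\Delta)$ for the first claim and $H=1$ for the second. ∎
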